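\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tM}{{\tilde M}}
\newcommand{\tH}{{\tilde H}}
\newcommand{\tL}{{\tilde L}}
\newcommand{\tR}{{\tilde R}}
\newcommand{\ts}{{\tilde s}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\ub}{{\underline b}}

\begin{document}

\title{Weighted orbital integrals and twisted endoscopy over a non-archimedean local field: a short reduction to regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\medskip

Let $F$ be a non-archimedean local field of characteristic zero and let $(G,\tG,{\bf a})$ be a triple as in [II] 1.1. Thus $\tG$ is a twisted space under the connected reductive group $G$, and ${\bf a}$ determines a unitary character $\omega$ of $G(F)$. We follow the notation of Waldspurger's papers [I] and [II], but we fix Haar measures and omit the spaces $Mes$. To a Levi space $\tM$ of $\tG$ are attached the $\omega$-equivariant weighted orbital integrals $I_\tM^\tG(\bg,f)$ and their endoscopic counterparts $I_\tM^{\tG,\cE}(\bg,f)$. Here $f\in I(\tG(F),\omega)$, and $\bg\in D_{geom}(\tM(F),\omega)$ is a finite combination of orbital integrals. When the triple is quasi-split with inner torsion there are also distributions $S_\tM^\tG(\bd,f)$, and all three have variants that depend on a system of functions $B$. Consider the statement

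\medskip
{\bf (Hyp)} {\it $I_\tM^{\tG,\cE}(\bg,f)=I_\tM^\tG(\bg,f)$ for all $f$ and all $\bg$ supported on strongly $\tG$-regular elements.}

\ass{Theorem}{(i) Suppose that $(G,\tG,{\bf a})$ is quasi-split with inner torsion, and let $B$ be a system of functions. Then $f\mapsto S_\tM^\tG(\bd,B,f)$ is stable for every $\bd\in D^{st}_{geom}(\tM(F))$, and $I_\tM^{\tG,\cE}(\bg,B,f)=I_\tM^\tG(\bg,B,f)$ for all $\bg$ and $f$.

(ii) Let $(G,\tG,{\bf a})$ be arbitrary. Assume (Hyp) for the Levi spaces of $\tG$ containing $\tM$, and for the triples with smaller $\dim G_{SC}$. Then $I_\tM^{\tG,\cE}(\bg,f)=I_\tM^\tG(\bg,f)$ for all $\bg$ and $f$.}

These are theorems 1.10 and 1.16 of [II]. Their proof is the main result of [III], which became chapter III of [MW]. The assumption in (ii) is the one made in [III] 7.4, with its standing induction hypotheses written out. We give a simpler proof. Like that of [III], it also yields propositions 2.4, 2.7, 3.5 and 3.8 of [II].

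The difficulty is visible when $\tM$ is maximal. Let $\alpha$ be an indivisible root of $A_\tM$. As $a=\exp(X)$ tends to $1$ in $A_\tM(F)$,
$$I_\tM^\tG(a\bg,f)=I_\tM^\tG(\bg,f)+\sum_{k\geq1}c_k\log|2k\alpha(X)|_F+o(1),$$
and there is an endoscopic expansion with coefficients $c_k^\cE$. It follows from (Hyp) that the two left sides are equal. But the logarithms differ by the constants $\log|k|_F$, so one cannot compare the constant terms before knowing that $c_k=c_k^\cE$ for all $k$ but one. For unipotent elements of a connected group, [III] section 1 proves this by passing to a smaller group. The general case is reduced to that one by descent of transfer factors. This brings in non-standard endoscopic triples, their classification, and a second induction interlaced with the first ([III] sections 3 to 7).

We compute the coefficients instead. Let $\gamma=u\eta$ be a Jordan decomposition. We distribute Arthur's constants $\rho^{Art}$ among the roots $b$ of $G_\eta$, obtaining numbers $t(b,u)$ that do not depend on the ambient group. The ordinary coefficients are then given by sums
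$$\sum_{\ub}{\rm vol}(\ub)\,\ell(\ub)\prod_i t(b_i,u)$$
over tuples of roots, where $\ell(\ub)$ is a product of logarithms. The endoscopic coefficients turn out to be given by the same sums, with each $t(b_i,u)$ replaced by a similar number attached to the endoscopic datum of $\tM$. Neither formula changes when $\tG$ is replaced by a smaller twisted space containing the roots that occur, so induction applies directly. Descent of transfer factors, passage to simply connected covers and non-standard transfer are not needed.

Several ideas are borrowed. The last step, which separates the constant term from one remaining coefficient, is that of [III]. Our smaller spaces are twisted versions of Waldspurger's groups $G_J$, and the numbers $t(b,u)$ refine his construction in [II] 1.4. The comparison of types $B$ and $C$ through twisted $GL(2m)$ is an elementary case of the idea of [III] 7.7. Stabilizing a product over roots by counting points of a dual torus is Arthur's method in [A3], and the splitting in 1.5 goes back to [A4]. Section 2 follows [III] section 2, with a shorter construction of the ambient group. We know of no earlier proof of the theorem other than Waldspurger's; the work [Li] on metaplectic groups adapts the strategy of [MW]. We do not reprove the complements in [III] that are not statements of [II], such as the non-standard identities and the germ identities that its section 8 obtains without (Hyp).

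Section 1 states what we use from [I] and [II]. No result of [III] is used. Section 2 deduces the regular case of (i) from Arthur's theorem for connected groups. Section 3 proves the formulas, section 4 constructs the smaller spaces, and section 5 concludes.

\section{Definitions and known results}

\subsection{Conventions}

We treat both parts of the theorem together, with $B=1$ in part (ii). A system of functions ([II] 1.8, 1.9) assigns to each semisimple $\eta\in\tG(F)$ a function $B_\eta$ on the roots of $G_\eta$, with values in ${\mathbb Q}_{>0}$, compatibly with stable conjugation. This function is invariant under the Weyl group and under $\Gamma_F$. On each irreducible component it is either constant or proportional to the squared length. For a root $b$ of $G_\eta$ we put
$$b^\flat=b/B_\eta(b),\qquad \bar b=\text{the restriction of $b^\flat$ to }A_\tM.$$

We argue by induction as in [II] 1.1, doing first all the triples that are quasi-split with inner torsion. So the theorem and the four propositions named after it are assumed for smaller $\dim G_{SC}$, and for $\tG$ with a Levi space strictly containing $\tM$. Put $n=\dim\cA_\tM^\tG$. There is nothing to prove if $n=0$, so let $n\geq1$.

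Fix an invariant Euclidean form on cocharacters as in [II] 1.2. We write $x_\tM$ for the orthogonal projection of $x$ on $\cA_\tM$, and $|\det(x_i)|$ for the volume spanned by $n$ vectors $x_i$ of $\cA_\tM^\tG$. Put $V=X^*(A_\tM/A_\tG)\otimes{\mathbb Q}$. A {\it lattice} is a subgroup $J\subset V$ that is free of rank $n$. The index sets ${\cal J}_\tM^\tG$ and ${\cal J}_\tM^\tG(B_\cO)$ of [II] are finite sets of lattices, and a term indexed by any other lattice is zero. Throughout, $a=\exp(X)$ with $X\in\mathfrak a_\tM(F)$ small and in general position.

Let $\cO$ be a stable semisimple class in $\tM(F)$. We write $D(\cO)$ for the span of the orbital integrals of elements with semisimple part in $\cO$. Class functions act on it by multiplication. The constant term of $f$ is $f_\tM$, induction is defined by $\langle\bg^\tG,f\rangle=\langle\bg,f_\tM\rangle$, and $Ann^\tG\subset D(\cO)$ is the kernel of induction.

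\subsection{The terms $\rho_J$}

Let $K$ be a connected reductive group over $\bar F$, let $P=LU$ be a maximal parabolic subgroup and let $u\in L$ be unipotent. Arthur defines a vector $\rho^{Art}(K,P,u)$ on the line $X_*(Z(L)\cap K_{der})\otimes{\mathbb R}$; see [A2] section 3 and [II] 1.3, where it is written $\rho^{Art}(\beta,u)\check\beta$. It records the order of the pole at $z=1$ of the solution $x\in U$ of $x^{-1}zux=zu\nu$, for $z\in Z(L)^0$ and generic $\nu\in U$, measured on an extremal vector of a representation. We need only one property, which is clear from this definition. The vector is determined by the images of $P$, $L$ and the class of $u$ in the simple factor of $K_{AD}$ that is not contained in the image of $P$.

Let $\gamma=u\eta\in\tM(F)$. Suppose that $\beta\neq0$ is the restriction of some $b^\flat$ to $Z(M_\eta)^0$. The roots $b$ of $G_\eta$ such that $b^\flat$ restricts into ${\mathbb Z}\beta$ form the root system of a group $K_\beta$. It has $M_\eta$ as a maximal Levi subgroup, and $\beta$ singles out a parabolic subgroup $P_\beta$. The vectors $\rho(\beta,u)$ of [II] 1.4 and 1.8 are determined by the relations
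$$(1)\qquad \sum_{k\geq1}\rho(k\beta,u)=\rho^{Art}(K_\beta,P_\beta,u),$$
where $\rho(k\beta,u)=0$ if $k\beta$ is not such a restriction. For $\alpha\in V-\{0\}$, let $\rho(\alpha,\gamma)$ be the sum of the $\rho(\beta,u)_\tM$ over the $\beta$ that restrict to $\alpha$. Let $\alpha^*\in\cA_\tM^\tG$ be the vector orthogonal to $\ker\alpha$ with $\langle\alpha,\alpha^*\rangle=1$. By [II] 3.2(5) and its variant with $B$, the element $\rho_J^\tG(\bg,a)$ of $D(\cO)/Ann^\tG$ is the product of $\bg$ by the function
$$(2)\qquad \gamma\mapsto \kappa_n\sum_{(\alpha_1,\dots,\alpha_n)}|\det(\alpha_i^*)|\prod_i\langle\alpha_i,\rho(\alpha_i,\gamma)\rangle\log|2\alpha_i(X)|_F.$$
The sum is over the ordered bases of $J$. The constant $\kappa_n\neq0$ depends only on $n$, and its value plays no role.

\subsection{The terms $\sigma_J$ and $\rho_J^\cE$}

The group $Z=Z(\hat M)^{\Gamma_F,\hat\theta}/Z(\hat G)^{\Gamma_F,\hat\theta}$ is a complex torus of dimension $n$. Let ${\bf M}'=(M',{\cal M}',\tilde\zeta)$ be an elliptic relevant endoscopic datum for $\tM$, with $\tilde\zeta=\zeta\hat\theta$ and $\zeta\in\hat T$. Each $\ts=s\hat\theta\in\tilde\zeta Z$ gives a datum ${\bf G}'(\ts)$ for $\tG$. If it is not elliptic, put $i(\ts)=0$. Otherwise, $i(\ts)=i_{\tM'}(\tG,\tG'(\ts))$ is the inverse of the degree of the isogeny
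$$Z\to Z(\hat M')^{\Gamma_F}/Z(\hat G'(\ts))^{\Gamma_F}.$$

Let $\cO'$ be a stable semisimple class in $\tM'(F)$ corresponding to $\cO$. Fix a diagram ([I] 1.10) joining $\epsilon\in\cO'$, with $M'_\epsilon$ quasi-split, to $\eta\in\cO$. It provides maximal $F$-tori $T\subset M$, $T'\subset M'$ and a map $\xi:T\to T'$. We use $\xi$ to identify the rational characters of $T^{\theta,0}$ and of $T'$. For elliptic $\ts$ it also identifies $\cA_\tM^\tG$ with $\cA_{M'}^{G'(\ts)}$, together with their measures and lattices. Each root $\beta$ of $G'(\ts)_\epsilon$ is a positive multiple of a unique root $b$ of $G_\eta$. The system of functions used on $\tG'(\ts)$ is the one for which $\beta^\flat=b^\flat$ ([II] 1.9, 1.11).

In the quasi-split case with inner torsion, [II] 3.5 defines $\sigma_J^\tG(\bd,a)\in D(\cO)/Ann^\tG$ for stable $\bd$ as the term $s=1$ in
$$(1)\qquad \rho_J^\tG(\bd,a)=\sum_{s\in Z}i(s)\,\sigma_J^{{\bf G}'(s)}(\bd,a),$$
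where ${\bf M}'$ is the maximal datum ${\bf M}$. Proposition [II] 3.5 asserts:

\medskip
{\bf (S)} {\it $\sigma_J^\tG(\bd,a)$ has a stable representative.}
\medskip

The terms $s\neq1$ in (1) are understood to be stable representatives, which exist by induction. So (S) holds if and only if $\rho_J^\tG(\bd,a)$ has a stable representative. By [I] 5.13, a class modulo $Ann^\tG$ has a stable representative if and only if it induces a stable distribution on $\tG(F)$.

For any triple and $\bd\in D^{st}_{geom}({\bf M}',\cO')$, [II] 3.8 defines, again with stable representatives,
$$(2)\qquad \rho_J^{\tG,\cE}({\bf M}',\bd,a)=\sum_{\ts\in\tilde\zeta Z}i(\ts)\,{\rm transfer}\bigl(\sigma_J^{{\bf G}'(\ts)}(\bd,\xi(a))\bigr).$$
Proposition [II] 3.8 asserts:

\medskip
{\bf (E)} {\it $\rho_J^{\tG,\cE}({\bf M}',\bd,a)=\rho_J^\tG({\rm transfer}(\bd),a)$ modulo $Ann^\tG$.}

\subsection{Results of [II]}

The following are proved in [II] under the induction hypotheses of 1.1.

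(1) ([II] 2.10.) If (Hyp) holds, the same identity holds for $\tG$-equisingular support, and in particular for the translates $a\bg$. The stability of $S_\tM^\tG(\bd,\cdot)$ extends in the same way. For such supports the distributions do not depend on $B$.

(2) ([II] 3.2--3.4, 3.7, 3.9.) Let $\varpi$ be a uniformizer. Write $\sim$ if the difference of two functions tends to $0$ along $a=\exp(\varpi^kX)$ as $k\to\infty$, for each $X$ in general position. Then
$$I_\tM^\tG(a\bg,f)\sim I_\tM^\tG(\bg,B,f)+\sum_{\tM\subsetneq\tL\subsetneq\tG}\sum_J I_\tL^\tG(\rho_J^\tL(\bg,a)^\tL,B,f)+\sum_J\langle\rho_J^\tG(\bg,a),f_\tM\rangle.$$
The same holds with $I$, $\rho_J$, $\bg$ replaced by $S$, $\sigma_J$, $\bd$. For $\bg={\rm transfer}(\bd)$, it also holds with $I$ replaced by $I^\cE$ and $\rho_J(\bg,a)$ by $\rho_J^\cE({\bf M}',\bd,a)$.

(3) ([II] 3.10, 3.12.) Let $\bt$ be a geometric distribution on a Levi space $\tR\subsetneq\tM$. Then
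$$\rho_J^\tG(\bt^\tM,a)^\tG=\sum_\tL d_\tR^\tG(\tM,\tL)\,\rho_J^\tL(\bt,a)^\tG.$$
The sum is over the $\tL$ with $\cA_\tR^\tG=\cA_\tR^\tM\oplus\cA_\tR^\tL$. These are proper in $\tG$, and their lattices are identified with ours by restriction to $A_\tM$. The terms $\rho_J^\cE$ satisfy the same formula for a stable distribution induced from a Levi datum ${\bf R}'$ of ${\bf M}'$ that corresponds to $\tR$. We use (3) only when $B\neq1$.

(4) ([II] 2.8, 2.9.) The conclusions of the theorem for $(\tG,\tM)$ imply the assertions [II] 2.7 and 2.4 on germs: $g_{\tM,\cO}^{\tG,\cE}=g_{\tM,\cO}^\tG$, and $Sg_{\tM,\cO}^\tG(\cdot,B)$ takes stable values.

\subsection{Spaces of orbital integrals}

The image of the constant term is described in [I] 4.3:

(1) an element $\varphi\in I(\tM(F),\omega)$ has the form $f_\tM$ if and only if, whenever $x\in G(F)$ conjugates a Levi space $\tR\subset\tM$ to a Levi space $\tR'\subset\tM$, the $\omega$-twisted transport by $x$ sends $\varphi_\tR$ to $\varphi_{\tR'}$.

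Suppose now that the triple is quasi-split with inner torsion. The product of a stable distribution by a class function need not be stable. To evaluate such a product on a transfer, we need a preferred lift of the transfer from $SI$ to $I$. Let $I^{st}_{cusp}\subset I_{cusp}$ be the space of cuspidal functions whose orbital integrals are constant on regular stable classes. We use two standard facts.

(2) ([I] 4.2, 4.15.) The constant terms filter $I(\tG(F))$ and $SI(\tG(F))$, with graded spaces $\bigoplus I_{cusp}(\tR(F))^{W(\tR)}$ and $\bigoplus SI_{cusp}(\tR(F))^{W(\tR)}$. The sums are over conjugacy classes of Levi spaces. The map $I_{cusp}^{st}\to SI_{cusp}$ is bijective.

(3) (Paley--Wiener theorem; see [A4] and [W2] sections 3 and 7.) For $\varphi\in I(\tR(F))$ there is a unique $\varphi^{cusp}\in I_{cusp}(\tR(F))$ on which all elliptic tempered characters take the same values as on $\varphi$.

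Let $I^{st}(\tG(F))$ be the space of $f$ such that $(f_\tR)^{cusp}\in I^{st}_{cusp}(\tR(F))$ for every $\tR$.

\ass{Lemma}{The map $I^{st}(\tG(F))\to SI(\tG(F))$ is bijective. The constant term maps $I^{st}(\tG(F))$ into $I^{st}(\tM(F))$.}

Proof. By (2), the map $f\mapsto((f_\tR)^{cusp})_\tR$ is an isomorphism of $I(\tG(F))$ with its graded space. It sends $I^{st}(\tG(F))$ onto $\bigoplus I_{cusp}^{st}(\tR(F))^{W(\tR)}$. So the first map is bijective on graded spaces. The second assertion follows from the transitivity of constant terms. $\square$

The construction also applies to functions that transform by a character of a central torus, and it commutes with averaging over that torus. A change of auxiliary data ([I] 2.5) is, on a common central extension, a twist by a character that is constant on stable classes. Such a twist commutes with constant terms and with $\varphi\mapsto\varphi^{cusp}$, and it preserves $I^{st}_{cusp}$. Hence $I^{st}({\bf G}')$ is well defined for an endoscopic datum ${\bf G}'$, and the lemma holds for it.

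\section{Regular elements in the quasi-split case with inner torsion}

In this section the triple is quasi-split with inner torsion, and $\bg$ and $\bd$ have strongly $\tG$-regular support.

\subsection{An ambient connected group}

An {\it envelope} of $\tG$ consists of an exact sequence of connected reductive $F$-groups
$$1\to G\to G^+\stackrel{q}{\to}D\to1,$$
with $D$ a torus, a point $d\in D(F)$, and an identification of twisted spaces $\tG=q^{-1}(d)$. We require that $d$ and $q(Z(G^+;F))$ generate $D(F)$.

\ass{Lemma}{An envelope exists.}

Proof. Put $C=Z(G)$. The set ${\cal Z}(\tG)$ of elements of $\tG$ that centralize $G$ is a $C$-torsor. Let $c\in H^1(F,C)$ be its class. The finite groups $H^1(F,C)$ and $H^1(F,X^*(C))$ are in perfect duality ([Mi] I.2.3). Let $\Gamma$ be a finite quotient of $\Gamma_F$ through which $\Gamma_F$ acts on $X^*(C)$, and from which all classes in $c^\perp$ are inflated.

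Let $I\subset{\mathbb Z}[\Gamma]$ be the augmentation ideal. The group $H^1(F,I)$ is generated by the cocycle $\sigma\mapsto\sigma-1$. Any cocycle $x:\Gamma\to X^*(C)$ is the image of this one under the $\Gamma$-map $\sigma-1\mapsto x(\sigma)$. Take one copy of $I$ for each class in $c^\perp$ and add a free ${\mathbb Z}[\Gamma]$-module. We obtain a torus $S$ and a surjection $X^*(S)\to X^*(C)$ whose image on $H^1$ is exactly $c^\perp$.

By duality, the kernel of $H^1(F,C)\to H^1(F,S)$ is generated by $c$. Put $D=S/C$ and $G^+=(G\times S)/C$, so that $Z(G^+)=S$. The connecting map identifies $D(F)/q(S(F))$ with $\langle c\rangle$. Choose $d\in D(F)$ whose fibre in $S$ is isomorphic to ${\cal Z}(\tG)$. Then $q^{-1}(d)\simeq G\times_C{\cal Z}(\tG)=\tG$. $\square$

Fix any envelope, and compatible measures. For each $\gamma\in\tG(F)$ we have
$$(1)\qquad G^+(F)=\gamma^{\mathbb Z}\,Z(G^+;F)\,G(F).$$
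So the conjugacy classes in $\tG(F)$ are the same for $G(F)$ and for $G^+(F)$. The regular stable classes are also the same. The Levi subgroup $M^+=MZ(G^+)$ is an envelope of $\tM$. For a function $f$ on $G^+(F)$ and $x\in D(F)$, let $f_x$ be the restriction of $f$ to the fibre over $x$. Through $f\mapsto f_d$ we regard distributions on $\tM(F)$ as distributions on $M^+(F)$.

\subsection{Invariant weighted orbital integrals}

\ass{Lemma}{For $f\in C_c^\infty(G^+(F))$ we have $I_\tM^\tG(\bg,f_d)=I_{M^+}^{G^+}(\bg,f)$.}

Proof. Use maximal compact subgroups attached to the same special vertex. The weight for $G^+$ then restricts to the weight for $G$, so the non-invariant integrals agree by 2.1(1). The invariant ones are defined by
$$I_\tM^\tG(\bg,h)=J_\tM^\tG(\bg,h)-\sum_{\tL\neq\tG}I_\tM^\tL(\bg,\phi_\tL(h)).$$
By induction it suffices to prove $\phi_\tL(f_d)=\phi_{L^+}(f)_d$.

We recall the definition ([W2] 6.4). Let $(\pi,\tilde\pi)$ be a tempered representation of $\tL(F)$ with $\pi$ irreducible. Let $Y\in H_{L^+}(\tL(F))$, and let ${\bf 1}_Y$ be the characteristic function of $H_{L^+}^{-1}(Y)$. Then ${\rm tr}\,\tilde\pi({\bf 1}_Y\phi_\tL(h))$ is the Fourier coefficient at $Y$ of the weighted character $\lambda\mapsto{\rm tr}({\cal M}(\pi_\lambda){\rm Ind}(\tilde\pi_\lambda)(h))$. These relations determine $\phi_\tL(h)$.

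Extend $\pi$ to $Z(L^+;F)L(F)$ by a unitary central character. The quotient of $L^+(F)$ by this group is cyclic and fixes the class of the extension. So $\pi$ extends to a tempered representation $\pi^+$ of $L^+(F)$. By Schur's lemma we may rescale $\tilde\pi$ so that it is the restriction of $\pi^+$. For $x\in D(F)$ put
$$j(x)=\int{\rm tr}\bigl({\cal M}(\pi_\lambda){\rm Ind}(\pi^+_\lambda)(f_x)\bigr)e^{-\langle\lambda,Y\rangle}d\lambda,\qquad j'(x)={\rm tr}\,\pi^+\bigl(({\bf 1}_Y\phi_{L^+}(f))_x\bigr).$$
The integral is over the unitary unramified characters of $L^+(F)$, with total mass $1$. Both functions lie in $C_c^\infty(D(F))$.

The operator ${\cal M}$ is built from intertwining integrals, which involve only $G(F)$. It is therefore the same for $\pi$ and for $\pi^+\otimes(\chi\circ q)$, for every unitary character $\chi$ of $D(F)$. The definition of $\phi_{L^+}(f)$, applied to these twists, says that $j$ and $j'$ have the same Fourier transform. Hence $j(d)=j'(d)$, which is the relation that defines $\phi_\tL(f_d)$. $\square$

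\subsection{Stable and endoscopic weighted orbital integrals}

\ass{Proposition}{For strongly regular support, $S_\tM^\tG(\bd,\cdot)$ is stable and (Hyp) holds.}

Proof. For a connected group this is Arthur's Local Theorem 1 ([A1]), which rests on the weighted fundamental lemma ([CL], [H]). We deduce the proposition from that theorem for $G^+$.

Let ${\bf M}'$ be elliptic and relevant. We may assume that $\zeta$ commutes with ${\cal M}'$. The map ${}^LM^+\to{}^LM$ is surjective with kernel $\hat D$. Take the inverse image of ${\cal M}'$ and a lift $\zeta^+$ of $\zeta$. They commute up to a cocycle in $\hat D$, corresponding to a character $\chi$ of $D(F)$. So they define an endoscopic datum ${\bf M}'^+$ for $(M^+,\chi\circ q)$, whose group is an envelope of $\tM'$.

By relevance, some strongly regular $\gamma\in\tM(F)$ corresponds to an element of $\tM'(F)$. Then $\chi\circ q$ is trivial on the centralizer of $\gamma$ in $M^+(F)$ ([KS] lemma 4.4.C). This centralizer maps onto $D(F)$, so $\chi=1$. We can therefore choose $\zeta^+$ so that the cocycle is trivial.

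The torus $Z$ and the coefficients $i(s)$ are the same for $G$ and $G^+$, because they can be computed in the adjoint dual groups. Choose auxiliary data for ${\bf G}'^+(s)$, with group $G_1^+$. The fibres of $G_1^+\to D$ over $1$ and $d$ give auxiliary data $G_1$, $\tG_1$ for ${\bf G}'(s)$, and $G_1^+$ is an envelope of $\tG_1$.

A transfer factor for ${\bf G}'^+(s)$ restricts to one for ${\bf G}'(s)$. To see this, compute both relative factors by [I] 2.2, with the same $a$-data, $\chi$-data and base point in ${\cal Z}(\tG)\subset Z(G^+)$. The terms $\Delta_{II}$ depend only on values of roots, so they agree. The other term pairs a hypercohomology class of a complex of tori with a class of the dual complex. The inclusions of tori send the first class for $G$ to the first class for $G^+$. The dual maps send the second class for $G^+$ to the second class for $G$. So the pairings agree by functoriality.

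Thus transfer commutes with $f\mapsto f_d$. Comparing the definitions term by term, lemma 2.2 and induction give
$$S_\tM^\tG(\bd,f_d)=S_{M^+}^{G^+}(\bd,f),\qquad I_\tM^{\tG,\cE}({\bf M}',\bd,f_d)=I_{M^+}^{G^+,\cE}({\bf M}'^+,\bd,f).$$
Finally, choose a compact subgroup $\Omega\subset Z(G^+;F)$ that $q$ maps isomorphically onto an open subgroup of $D(F)$. Any $h\in C_c^\infty(\tG(F))$ equals $f_d$, where $f(z\gamma)=h(\gamma)$ on $\Omega\tG(F)$ and $f=0$ elsewhere. If the stable orbital integrals of $h$ vanish, so do those of $f$. Both assertions now follow from Arthur's theorem. $\square$

\section{Closed formulas}

\subsection{The numbers $t(\beta,u)$}

Let $K$ be a connected reductive group over $\bar F$, let $L$ be a Levi subgroup and let $u\in L$ be unipotent. Let $\Sigma^L\subset\Sigma^K$ be the root systems for a maximal torus of $L$. By a {\it subsystem} we mean a set $\Psi$ with $\Sigma^L\subset\Psi\subset\Sigma^K$ that is stable under the reflections in its own elements. It is the root system of a group $K_\Psi$ with the same torus and with Levi subgroup $L$. This group need not be a subgroup of $K$. If $L$ is maximal in $K_\Psi$, then $\Psi-\Sigma^L$ has two halves $\Psi^+$, each defining a parabolic subgroup $P_{\Psi^+}$. For $\beta\in\Sigma^K-\Sigma^L$, let $\Psi(\beta)$ be the smallest subsystem containing $\beta$.

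\ass{Lemma}{There are real numbers $t(\beta,u)$, for $\beta\in\Sigma^K-\Sigma^L$, such that
$$\rho^{Art}(K_\Psi,P_{\Psi^+},u)=\sum_{\beta\in\Psi^+}t(\beta,u)\check\beta$$
whenever $L$ is maximal in $K_\Psi$. The number $t(\beta,u)$ depends only on $\beta$, on the irreducible component of $\Psi(\beta)$ containing it, and on the Levi subgroup and unipotent class that $(L,u)$ defines in this component.}

Proof. We use induction on $|\Psi|$, and we arrange that $t$ is invariant under the Weyl group $W^L$. Let $\Psi^0$ be the set of $\beta\in\Psi^+$ with $\Psi(\beta)=\Psi$. It is stable under $W^L$. It is not empty, because a base of $\Sigma^L$ extends to a base of $\Psi$ by one element of $\Psi^+$. On $\Psi^+-\Psi^0$ the function $t$ is already defined. The two vectors
$$\rho^{Art}(K_\Psi,P_{\Psi^+},u)-\sum_{\beta\in\Psi^+-\Psi^0}t(\beta,u)\check\beta\qquad\text{and}\qquad\sum_{\beta\in\Psi^0}\check\beta$$
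lie on the line of $W^L$-invariants in the span of the coroots of $\Psi$. The second is a non-empty sum of positive coroots, so it is not zero. Define $t$ on $\Psi^0$ to be their ratio. The last assertion follows from the corresponding property of $\rho^{Art}$. $\square$

\subsection{The formula for $\rho_J$}

Fix $\eta\in\cO$. Let $\cB_J$ be the set of $n$-tuples $\ub=(b_1,\dots,b_n)$ of roots of $G_\eta$ such that $(\bar b_1,\dots,\bar b_n)$ is a basis of $J$. Put
$${\rm vol}(\ub)=|\det(\check b_{i,\tM})|,\qquad \ell(\ub)=\kappa_n\prod_i\log|2\bar b_i(X)|_F.$$
We describe class functions by their values at $u\eta$, with $u$ unipotent in $M_\eta(\bar F)$. This suffices, since every element with semisimple part in $\cO$ is brought to that form by a stable conjugation of its semisimple part.

\ass{Lemma}{$\rho_J^\tG(\bg,a)$ is the class of ${\sf r}_J^\tG\,\bg$, where
$${\sf r}_J^\tG(u\eta)=\sum_{\ub\in\cB_J}{\rm vol}(\ub)\,\ell(\ub)\prod_it(b_i,u).$$}

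Proof. Apply lemma 3.1 to $M_\eta\subset G_\eta$. It shows that the relations 1.2(1) are solved by $\rho(\beta,u)=\sum t(b,u)\check b$, summed over the $b$ such that $b^\flat$ restricts to $\beta$. Therefore
$$\rho(\alpha,u\eta)=\sum_{\bar b=\alpha}t(b,u)\,\check b_\tM.$$
Each $\check b_\tM$ in this sum is a positive multiple of $\alpha^*$. Substitute in 1.2(2) and expand the product. $\square$

\subsection{Counting points of $Z$}

An element $x$ of the coroot lattice of $G$ is a character of $\hat T$, and it defines a character of $Z$. Every character of $Z$ arises in this way. Since $Z$ is connected, $x$ is trivial on $Z$ if and only if $x_\tM=0$. So $x\mapsto x_\tM$ embeds $X^*(Z)$ in $\cA_\tM^\tG$ as a discrete subgroup of rank $n$. Let $v^\tG$ be its covolume, and define $v^{\tG'(\ts)}$ in the same way for $\tM'\subset\tG'(\ts)$.

The degree of an isogeny of complex tori is the index of the character groups, which is a ratio of covolumes. This gives two facts.

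(1) If $x_1,\dots,x_n$ have independent projections and $c_1,\dots,c_n\in{\mathbb C}^\times$, the equations $x_i(z)=c_i$ have exactly $|\det(x_{i,\tM})|/v^\tG$ solutions in $Z$.

(2) If ${\bf G}'(\ts)$ is elliptic, then $i(\ts)\,v^{\tG'(\ts)}=v^\tG$.

Note also that ${\bf G}'(\ts)$ is elliptic as soon as it has $n$ roots with independent restrictions to $A_\tM$.

\subsection{The formula for $\sigma_J$}

Suppose that the triple is quasi-split with inner torsion. Put
$${\sf s}_J^\tG(u\eta)=v^\tG\sum_{\ub\in\cB_J}\ell(\ub)\prod_it(b_i,u).$$

\ass{Proposition}{For stable $\bd\in D(\cO)$ and $f\in I^{st}(\tG(F))$,
$$\langle\sigma_J^\tG(\bd,a),f_\tM\rangle=\langle{\sf s}_J^\tG\,\bd,f_\tM\rangle.$$}

Proof. For $s\in Z$, the roots of $G'(s)_\eta$ are the roots $b$ of $G_\eta$ with $\check b(s)=1$. They have the same $\bar b$ and the same $t(b,u)$ in both groups. By 3.3(2) and then 3.3(1),
$$(1)\qquad\sum_{s\in Z}i(s)\,{\sf s}_J^{\tG'(s)}(u\eta)=v^\tG\sum_{\ub\in\cB_J}|\{s:\check b_i(s)=1\text{ for all }i\}|\;\ell(\ub)\prod_it(b_i,u)={\sf r}_J^\tG(u\eta).$$
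Let $s\neq1$, and let $f'\in I^{st}({\bf G}'(s))$ be the lift of the transfer of $f$. The constant terms $f'_{\bf M}$ and $f_\tM$ lie in $I^{st}(\tM(F))$ and have the same stable orbital integrals. So they are equal, by lemma 1.5. The function ${\sf s}_J$ is unchanged by central extensions. Hence the proposition for an auxiliary space of ${\bf G}'(s)$, known by induction, gives
$$\langle\sigma_J^{{\bf G}'(s)}(\bd,a),f_\tM\rangle=\langle{\sf s}_J^{\tG'(s)}\bd,f_\tM\rangle.$$
Comparing (1) with 1.3(1) and lemma 3.2 gives the same equality for $s=1$. $\square$

\subsection{The formula for $\rho_J^\cE$}

Let the triple be arbitrary, and take ${\bf M}'$, $\epsilon$, $\eta$ as in 1.3. Write $\eta=\nu e$, where $\nu\in T$ and $e$ preserves a pinning of $G$. For a root $\alpha$ of $T$, let $\alpha_{res}$ be its restriction to $T^{\theta,0}$ and let $N\alpha$ be the sum of its $\theta$-orbit. The root $\alpha$ has type 2 if $2\alpha_{res}$ is a restricted root, type 3 if $\alpha_{res}/2$ is one, and type 1 otherwise. We recall the following from [KS] 1.3, [I] 1.6 and [W1] 3.3.

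\begin{itemize}
\item The roots of $G_\eta$ are the $\alpha_{res}$ with $N\alpha(\nu)=1$ in types 1 and 2, and with $N\alpha(\nu)=-1$ in type 3. The coroot is $N\check\alpha$ in types 1 and 3, and $2N\check\alpha$ in type 2.
\item The roots of $G'(\ts)$ are the $N\alpha$ in type 1 with $N\check\alpha(s)=1$, the $2N\alpha$ in type 2 with $N\check\alpha(s)=1$, and the $N\alpha$ in type 3 with $N\check\alpha(s)=-1$. Those that are trivial on $\nu$ are the roots of $G'(\ts)_\epsilon$.
\item If $\alpha'_{res}=2\alpha_{res}$, then $N\alpha'=N\alpha$ and $N\check\alpha'=N\check\alpha$.
\end{itemize}

For a root $b=\alpha_{res}$ of $G_\eta$, put $Nb=N\alpha$ and $x_b=N\check\alpha$. Attach to $b$ one or two pairs $(\beta,c)$ as follows:
$$\begin{array}{c|c|c}
\text{type}&\check b&(\beta,c)\\ \hline
1&x_b&(Nb,1)\\
2&2x_b&(2Nb,1),\ (Nb,-1)\\
3&x_b&(2Nb,1)
\end{array}$$
The facts above say that the roots of $G'(\ts)_\epsilon$ are exactly the $\beta$ for which $x_b(s)=c$.

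Let $u\in M'_\epsilon$ be unipotent and suppose that $\bar b\neq0$. Then $x_b$ is non-trivial on $Z$, so each $\beta$ attached to $b$ occurs for some $\ts$. The number $t(\beta,u)$, taken relative to the Levi subgroup $M'_\epsilon$, does not depend on this $\ts$, by lemma 3.1. Let $t^\cE(b,u)$ be the mean of $t(\beta,u)$ over the one or two $\beta$ attached to $b$. Put
$${\sf e}_J^\tG(u\epsilon)=\sum_{\ub\in\cB_J}{\rm vol}(\ub)\,\ell(\ub)\prod_it^\cE(b_i,u).$$

\ass{Proposition}{Let $f\in I(\tG(F),\omega)$, and let $\varphi\in I^{st}({\bf M}')$ be the lift of the transfer of $f_\tM$. For $\bd\in D^{st}_{geom}({\bf M}',\cO')$,
$$\langle\rho_J^{\tG,\cE}({\bf M}',\bd,a),f_\tM\rangle=\langle{\sf e}_J^\tG\,\bd,\varphi\rangle.$$}

Proof. Transfer commutes with constant terms. So, by lemma 1.5, $\varphi$ is for every $\ts$ the constant term of the lift to $I^{st}({\bf G}'(\ts))$ of the transfer of $f$. By 1.3(2) and proposition 3.4, the left side equals $\langle\sum_\ts i(\ts)\,{\sf s}_J^{\tG'(\ts)}\bd,\varphi\rangle$. By 3.3(2) and the table, the function in this pairing takes at $u\epsilon$ the value
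$$v^\tG\sum_{\ub\in\cB_J}\ell(\ub)\sum_{(\beta_i,c_i)_i}|\{z\in Z:x_{b_i}(z\zeta)=c_i\text{ for all }i\}|\;\prod_it(\beta_i,u),$$
where $(\beta_i,c_i)$ runs over the pairs attached to $b_i$. By 3.3(1) this is
$$\sum_{\ub\in\cB_J}|\det(x_{b_i,\tM})|\;\ell(\ub)\prod_i\sum_{\beta_i}t(\beta_i,u).$$
In each row of the table, $\check b$ is $x_b$ times the number of pairs. So the last expression is ${\sf e}_J^\tG(u\epsilon)$. $\square$

\subsection{Roots of types 2 and 3}

The type of a root can change when $G$ is replaced by a subgroup. The next lemma removes the types from the formula.

\ass{Lemma}{If $\bar b\neq0$, then $t^\cE(b,u)=t(Nb,u)$, the right side being computed in the root system generated by $Nb$ and the roots of $M'_\epsilon$.}

Proof. We may assume that $b$ has type 2 or 3, and we must show that $t(Nb,u)=t(2Nb,u)$. The root $b$ comes from a $\theta$-orbit of components of type $A_{2k}$; in particular the torsion is not inner. In suitable orthogonal coordinates $y_1,\dots,y_k$, the $N\alpha$ for these components are the $\pm y_i\pm y_j$ and the $\pm y_i$, and $Nb=y_1$. A root of $M'_\epsilon$ is either orthogonal to all the $y_i$, or of the form $\pm y_i\pm y_j$, $\pm y_i$ or $\pm2y_i$. It vanishes on $A_\tM$, while $y_1$ does not.

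Let $1,\dots,m$ be the indices linked to $1$ by chains of roots $\pm y_i\pm y_j$ of $M'_\epsilon$. After changes of sign, $y_1,\dots,y_m$ have the same non-zero restriction to $A_\tM$. So the roots of $M'_\epsilon$ that involve these indices are exactly the $y_i-y_j$ with $i\neq j$ and $i,j\leq m$. Together with $y_1$ they generate $B_m$, and together with $2y_1$ they generate $C_m$.

For $u$ unipotent in $GL(m)$, let $t_B(u)$ be the value of $t$ on the short roots for the Levi subgroup $GL(m)$ of $SO(2m+1)$. Let $t_C(u)$ be its value on the long roots for the Levi subgroup $GL(m)$ of $Sp(2m)$. The signs of the roots do not matter, since a Chevalley involution preserves the class of $u$. It remains to prove
$$(1)\qquad t_B(u)=t_C(u).$$

Let $\tilde K=GL(2m)\theta$, where $\theta$ is the pinned automorphism with fixed group $Sp(2m)$. Let $\tL=(GL(m)\times GL(m))\theta$, with coordinates in which $\theta$ exchanges the factors. We have
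$$\dim K_{SC}=4m^2-1<(2k+1)^2-1\leq\dim G_{SC},$$
so (E) holds for $(\tilde K,\tL)$ by induction.

Apply it to the principal datum of $\tL$, whose group is $GL(m)$, with $\theta$ and $1$ in the roles of $\eta$ and $\epsilon$. The transfer factor is constant, and transfer is integration along the fibres of $(x,y)\theta\mapsto xy$. Take $u\in GL(m,F)$. The transfer $\bg$ of its orbital integral is a non-zero multiple of the orbital integral of $(u^{1/2},u^{1/2})\theta$, and $u^{1/2}$ is conjugate to $u$. The induced distribution $\bg^{\tilde K}$ is not zero, by positivity. So (E), lemma 3.2 and proposition 3.5 give
$${\sf e}_J^{\tilde K}(u)={\sf r}_J^{\tilde K}((u,u)\theta).$$

Here $n=1$ and all roots have type 1. Let $J$ be the only lattice that occurs. Then $\cB_J$ consists of the roots $\pm(e_i+e_j)$ and $\pm2e_i$ of $Sp(2m)$. The standard coordinates on the endoscopic group $GL(m)$ are $y_i=2e_i$, and
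$$N(e_i+e_j)=y_i+y_j,\qquad N(2e_i)=y_i.$$
The roots $\pm(e_i+e_j)$ contribute equally to the two sides, since for them $t$ and $t^\cE$ are both computed in $D_m$. The roots $\pm2e_i$ contribute $t_B(u)$ on the left and $t_C(u)$ on the right, multiplied by the same non-zero function of $X$. This proves (1). $\square$

\section{Passage to a smaller space}

\subsection{Two constructions}

(a) Let $\Lambda$ be a subgroup of $V$. Let $H$ be the connected centralizer in $G$ of the common kernel of the characters in $\Lambda\cap X^*(A_\tM)$, and put $\tH=H\tM\subset\tG$. The roots of $H$, and of $H_\eta$, are those whose restriction to $A_\tM$ lies in $\Lambda$.

(b) In the quasi-split case with inner torsion, let $s\in Z$ and let $\tH=\tG'(s)$. Thus $H$ is the quasi-split group with the same maximal torus as $G$ and with the roots $\alpha$ such that $\check\alpha(s)=1$, and $\tH=H\times_{Z(G)}{\cal Z}(\tG)$.

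In both cases $\tM$ is a Levi space of $\tH$. The roots and coroots of $H$ form subsets of those of $G$, with the same actions of $\theta$ and $\Gamma_F$. So ${}^LM$ is a standard Levi subgroup of ${}^LH$, and $Z(\hat G)\subset Z(\hat H)$. We give $\tH$ the image of ${\bf a}$, the same Euclidean form, and the restriction of $B$. In (a) the resulting character is the restriction of $\omega$. The datum ${\bf M}'$, with the same $\zeta$, serves for both $\tG$ and $\tH$. If $\tG$ is quasi-split with inner torsion, so is $\tH$.

\ass{Lemma}{For every $f\in I(\tG(F),\omega)$ there is $h\in I(\tH(F),\omega)$ with $h_\tM=f_\tM$. In particular $Ann^\tH\subset Ann^\tG$.}

Proof. We check the criterion 1.5(1) for $f_\tM$ and $\tH$. In case (a) it holds because $H(F)\subset G(F)$.

In case (b), take $F$-pinnings of $G$ and $H$ that extend the same pinning of $M$, with torus $T_0$. Let $x\in H(F)$ conjugate a Levi subgroup $R\subset M$ to $R'\subset M$. After multiplying $x$ on both sides by elements of $M(F)$, we may assume that $R$ and $R'$ are standard and that $x$ matches their standard Borel pairs. Then $x=t_0n^H(w)$, where $t_0\in T_0(F)$, $w$ is a Galois-fixed element of the Weyl group and $n^H$ is the Tits section. Put $g=t_0n^G(w)\in G(F)$.

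When $\alpha$ and $w\alpha$ are both simple, a Tits lift of $w$ sends the pinning vector of $\alpha$ to that of $w\alpha$ ([Sp] 9.3.5). So $x$ and $g$ induce the same isomorphism $R\to R'$. Both centralize ${\cal Z}(\tG)$, so they also induce the same isomorphism $\tR\to\tR'$. The criterion holds for $g$, hence for $x$. $\square$

\subsection{Choice of the smaller space}

Let $J_\cO$ be the subgroup of $V$ generated by the $\bar b$, for all roots $b$ of $G_\eta$. If its rank is less than $n$, every $\cB_J$ is empty.

\ass{Proposition}{Let $J\neq J_\cO$ be a lattice with $\cB_J\neq\emptyset$. Suppose that $B=1$ or that $A_{M_\eta}=A_\tM$. Then there is a space $\tH$ as in 4.1 with $\dim H_{SC}<\dim G_{SC}$ and $A_\tH=A_\tG$, such that
$${\sf r}_J^\tH={\sf r}_J^\tG,\qquad{\sf e}_J^\tH={\sf e}_J^\tG.$$}

Proof. We have $J\subsetneq J_\cO$, so some root $b_0$ of $G_\eta$ has $\bar b_0\notin J$. It suffices to find $\tH$ such that

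(1) every root $b$ of $G_\eta$ with $\bar b\in J$ is a root of $H_\eta$, and $b_0$ is not.

Indeed, $H$ then has fewer roots than $G$. The set $\cB_J$ is the same for $\tH$ and $\tG$, and it is not empty, so $A_\tH=A_\tG$. The quantities ${\rm vol}(\ub)$, $\ell(\ub)$, $t(b,u)$ and $t(Nb,u)$ are the same for both spaces. The two equalities then follow from the definitions and lemma 3.6.

If $B=1$, construction (a) with $\Lambda=J$ satisfies (1).

Otherwise the triple is quasi-split with inner torsion, and $A_{M_\eta}=A_M$. Take roots relative to a maximal $F$-torus of $M_\eta$, and identify characters with cocharacters by the Euclidean form. Let $\Sigma_0$ be the union of the Galois conjugates of the irreducible component containing $b_0$, and let $\Sigma_1$ be the set of the other roots of $G_\eta$. Let $V_0$ and $V_1$ be the real spans of their projections on $\cA_M$.

Since $A_{M_\eta}=A_M$, this projection is the average over the finite group generated by $W^{M_\eta}$ and the Galois action. That group preserves $\Sigma_0$ and $\Sigma_1$, so $V_0\cap V_1=0$. The lattice $J$ has a basis contained in $V_0\cup V_1$. Therefore $\bar b_0\notin J+V_1$.

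By 1.1 there is $c>0$ such that either $b^\flat=cb$ on all of $\Sigma_0$, or $b^\flat=c\check b$ on all of $\Sigma_0$. Put $\Lambda'=c^{-1}J+V_1$. In the first case, construction (a) with $\Lambda=\Lambda'\cap V$ satisfies (1). In the second case, $\Lambda'$ contains $\check b_\tM$ whenever $\bar b\in J$, and it does not contain $\check b_{0,\tM}$. So there is $s\in Z$ that is killed by $\Lambda'\cap X^*(Z)$ but not by $\check b_0$. Construction (b) with this $s$ satisfies (1). $\square$

\section{Proof of the theorem}

\subsection{Separation of the constant term}

Let $U_J$ be the span of the functions $X\mapsto\prod_i\log|2\alpha_i(X)|_F$, for the bases $(\alpha_i)$ of $J$. The following is a form of [II] 3.1(3).

\ass{Lemma}{If $\psi\in U_J$, $c\in{\mathbb C}$ and $\psi+c\sim0$, then $c=0$ and $\psi=0$.}

Proof. Let $X$ be in general position. Multiply it by a power of $\varpi$ so that $\max_{\alpha\in J}|2\alpha(X)|_F=1$. This maximum is attained on every basis of $J$, so $\psi(X)=0$. The function $k\mapsto\psi(\varpi^kX)+c$ is a polynomial on ${\mathbb Z}$ that tends to $0$, so it vanishes identically. Taking $k=0$ gives $c=0$, and then $\psi(\varpi^kX)=0$ for all $k$. $\square$

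\subsection{Proof of proposition [II] 3.5 and theorem [II] 1.10}

Let the triple be quasi-split with inner torsion, and let $\bd\in D(\cO)$ be stable. Choose $\eta\in\cO$ with $M_\eta$ quasi-split. We first prove (S) for $J\neq J_\cO$. By 1.3, we must show that $\rho_J^\tG(\bd,a)$ has a stable representative. We may assume that $\cB_J\neq\emptyset$.

If $B=1$ or $A_{M_\eta}=A_M$, take $\tH$ from proposition 4.2. By induction, ${\sf r}_J^\tG\bd={\sf r}_J^\tH\bd$ is stable modulo $Ann^\tH$. By lemma 4.1 it is stable modulo $Ann^\tG$.

In the remaining case, the centralizer $\tR$ of $A_{M_\eta}$ is a proper Levi space of $\tM$, and $R_\eta=M_\eta$. The distribution $\bd$ comes from a stable unipotent distribution on $M_\eta(F)$ ([I] 4.8, 5.10), so it is induced from a stable distribution on $\tR(F)$. Then $\rho_J^\tG(\bd,a)^\tG$ is stable by 1.4(3) and induction.

Now let $f$ have vanishing stable orbital integrals. By proposition 2.3 and 1.4(1), $S_\tM^\tG(a\bd,f)=0$. In the expansion 1.4(2), the terms with $\tM\subsetneq\tL\subsetneq\tG$ vanish by induction. The terms for $\tG$ and $J\neq J_\cO$ vanish by what we have just proved. There remains
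$$S_\tM^\tG(\bd,B,f)+\langle\sigma_{J_\cO}^\tG(\bd,a),f_\tM\rangle\sim0.$$
The second term belongs to $U_{J_\cO}$, and it is absent if $J_\cO$ is not a lattice. By lemma 5.1 both terms vanish. The vanishing of the first is the stability of $S_\tM^\tG(\bd,B,\cdot)$. The vanishing of the second is (S) for $J_\cO$. $\square$

\subsection{Proof of proposition [II] 3.8 and theorem [II] 1.16}

We are in either case of the theorem. Then (Hyp) holds, by proposition 2.3 in case (i) and by assumption in case (ii). Every geometric distribution on $\tM(F)$ is a sum of transfers ([I] section 5). So we may take $\bg={\rm transfer}(\bd)$ with $\bd\in D^{st}_{geom}({\bf M}',\cO')$ as in 1.3.

We first prove (E) for $J\neq J_\cO$. If $\cB_J=\emptyset$, both sides are zero by 3.2 and 3.5. Suppose next that $B\neq1$ and $A_{M'_\epsilon}\neq A_{M'}$. As in 5.2, $\bd$ is induced from the centralizer of $A_{M'_\epsilon}$. Through the diagram, this centralizer corresponds to a proper Levi space of $\tM$. So (E) follows from 1.4(3) and induction.

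In all other cases proposition 4.2 applies. Indeed, if $B\neq1$, the isomorphism $T\simeq T'$ gives $A_M\subset A_{M_\eta}\subset A_{M'_\epsilon}=A_{M'}=A_M$. Take $\tH$ from that proposition. Given $f$, take $h$ from lemma 4.1. The function $\varphi$ of proposition 3.5 depends only on $f_\tM=h_\tM$, and ${\sf e}_J^\tG={\sf e}_J^\tH$. Using this, then (E) for $\tH$, and then ${\sf r}_J^\tH={\sf r}_J^\tG$, we obtain
\begin{align*}
\langle\rho_J^{\tG,\cE}({\bf M}',\bd,a),f_\tM\rangle&=\langle\rho_J^{\tH,\cE}({\bf M}',\bd,a),h_\tM\rangle\\
&=\langle\rho_J^\tH(\bg,a),h_\tM\rangle=\langle\rho_J^\tG(\bg,a),f_\tM\rangle.
\end{align*}
This proves (E) for $J\neq J_\cO$.

By (Hyp) and 1.4(1), $I_\tM^{\tG,\cE}(a\bg,f)=I_\tM^\tG(a\bg,f)$. Subtract the two expansions 1.4(2). The terms with $\tM\subsetneq\tL\subsetneq\tG$ cancel by induction, and we have just shown that the terms for $\tG$ and $J\neq J_\cO$ cancel. There remains
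$$I_\tM^{\tG,\cE}(\bg,B,f)-I_\tM^\tG(\bg,B,f)+\bigl\langle\rho_{J_\cO}^{\tG,\cE}({\bf M}',\bd,a)-\rho_{J_\cO}^\tG(\bg,a),f_\tM\bigr\rangle\sim0.$$
Lemma 5.1 gives $I_\tM^{\tG,\cE}(\bg,B,f)=I_\tM^\tG(\bg,B,f)$, and also (E) for $J_\cO$.

Propositions [II] 2.4 and 2.7 now follow from 1.4(4). This completes the induction and proves the theorem. $\square$

\bigskip

{\bf Bibliography}

\medskip

[A1] J. Arthur: {\it A stable trace formula I. General expansions}, J. Inst. Math. Jussieu 1 (2002), p. 175-277; {\it III. Proof of the main theorems}, Annals of Math. 158 (2003), p. 769-873

[A2] J. Arthur: {\it The local behaviour of weighted orbital integrals}, Duke Math. J. 56 (1988), p. 223-293

[A3] J. Arthur: {\it Endoscopic $L$-functions and a combinatorial identity}, Canad. J. Math. 51 (1999), p. 1135-1148

[A4] J. Arthur: {\it On local character relations}, Selecta Math. 2 (1996), p. 501-579

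[CL] P.-H. Chaudouard, G. Laumon: {\it Le lemme fondamental pond\'er\'e II. \'Enonc\'es cohomologiques}, Annals of Math. 176 (2012), p. 1647-1781

[H] C. Halleck-Dub\'e: {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750

[KS] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy}, Ast\'erisque 255 (1999)

[Li] W.-W. Li: {\it Stabilization of the trace formula for metaplectic groups}, arXiv:2109.06581

[Mi] J. S. Milne: {\it Arithmetic duality theorems}, second edition, 2006

[MW] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue}, Progress in Math. 316 and 317, Birkh\"auser 2016

[Sp] T. A. Springer: {\it Linear algebraic groups}, second edition, Birkh\"auser 1998

[W1] J.-L. Waldspurger: {\it L'endoscopie tordue n'est pas si tordue}, Memoirs AMS 908 (2008)

[W2] J.-L. Waldspurger: {\it La formule des traces locale tordue}, Memoirs AMS 1198 (2018)

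[I] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue I: endoscopie tordue sur un corps local}, arXiv:1401.4569; chapter I of [MW]

[II] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue II: int\'egrales orbitales et endoscopie sur un corps local non-archim\'edien; d\'efinitions et \'enonc\'es des r\'esultats}, arXiv:1401.7127; chapter II of [MW]

[III] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue III: int\'egrales orbitales et endoscopie sur un corps local non-archim\'edien; r\'eductions et preuves}, arXiv:1402.2753; chapter III of [MW]

\end{document}
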